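\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\uRep}{\underline{\operatorname{Re}}\!\operatorname{p}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Blocks of Deligne's category $\uRep(S_t)$ via Pieri's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Comes--Ostrik classification of the blocks of
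$\uRep(S_t)$, including the quiver and relations of the non-semisimple blocks.
\end{abstract}

\maketitle

\section{Introduction}

Fix an element $t$ of a field $F$ of characteristic zero. The indecomposable
objects $L(\lambda)$ of Deligne's category $\uRep(S_t)$ \cite{Del07} are indexed
by Young diagrams of all sizes. Comes and Ostrik \cite[Theorem 5.3]{CO11} showed
that the block of $L(\lambda)$ is determined by the sequence
$(t-|\lambda|,\lambda_1-1,\lambda_2-2,\ldots)$ taken up to order. They also showed
that all non-semisimple blocks are given by the same quiver with relations
\cite[\S 6]{CO11}.

Their proof separates the blocks by central elements, which are evaluated with
Frobenius' formula. It links the objects within a block by lifting idempotents to
the generic category, computing dimensions, and tensoring with $L(\Box)$. For the
quiver it appeals to Martin's structure theorem for partition algebras
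\cite{Mar96}. Brundan and Vargas \cite{BV22} later gave a proof independent of
\cite{Mar96}. They use highest weight theory, together with central elements and
projective functors obtained from an affine partition category inside the
Heisenberg category.

Our aim is to prove both results, for all $F$ and $t$, from the definition of the
category and classical facts about $S_n$. We need no central elements, no lifting
and no tensor products. We work with the objects $\Delta_n$, which interpolate
$n$-tuples with distinct entries, and cut them by primitive idempotents of $FS_n$
into objects $M(\mu)$. By Pieri's rule, $L(\nu)$ occurs in $M(\mu)$ at most once,
and only if $\mu/\nu$ is a horizontal strip. A single identity (Lemma \ref{key})
shows that it does occur exactly when no box of the strip has content $t-|\nu|$.
The dimensions of all Hom spaces between indecomposable objects, and hence the
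blocks, then follow by counting. The quiver needs one more observation, that a
certain bilinear form is diagonal.

Most of the framework is known. The objects $\Delta_n$ are the generators in
Deligne's first construction \cite[\S 2]{Del07}; see also \cite[\S 3.1]{CO14}.
Lemma \ref{tri} is a triangular decomposition in the sense of Sam and Snowden
\cite{SS22}, and the $M(\mu)$ are analogues of the injective objects $Q_\mu$ of
\cite{SS16}. Reading off multiplicities from a bilinear form, and Hom dimensions
from multiplicities, is standard for cellular algebras \cite{GL96}. The content
condition, for strips in one row, goes back to the work of Martin \cite{Mar96} and
of Doran and Wales \cite{DW00} on cell modules. Entova-Aizenbud \cite{EA15}
related the maps between the $\Delta_n$ to parabolic category $\mathcal O$, a
picture which guided our argument. The form in \S\ref{quiversec} is a renormalized
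trace, in the spirit of Comes and Kujawa \cite{CK12}. What we add is Lemma
\ref{key}, which we have not seen elsewhere, and the direct route from it to the
blocks.

Section \ref{deltasec} recalls the category and computes the morphisms between the
$\Delta_n$. Section \ref{indsec} classifies the indecomposable objects and
decomposes $M(\mu)$. The blocks are determined in Section \ref{blocksec}, and the
quiver in Section \ref{quiversec}.

\subsection{Terminology and notation}\label{notation}
Our categories are $F$-linear with finite dimensional Hom spaces. If such a
category is additive and idempotent complete, its indecomposable objects have local
endomorphism rings and the Krull--Schmidt theorem holds. Its \emph{blocks} are the
classes of indecomposable objects for the equivalence relation generated by
$\Hom(X,Y)\ne0$. We also call a block the full subcategory of direct sums of objects
from one class. A block is \emph{trivial} if it has a single indecomposable object
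up to isomorphism, with endomorphism ring $F$.

A Young diagram $\lambda=(\lambda_1,\lambda_2,\ldots)$ has $|\lambda|$ boxes. The
box in row $i$ and column $j$ has \emph{content} $\ct(\Box)=j-i$. We write
$\nu\preceq\mu$ if $\mu/\nu$ is a horizontal strip, that is, if
$\mu_{i+1}\le\nu_i\le\mu_i$ for all $i\ge1$. This relation is not transitive. Let
$S^\lambda$ be the simple $FS_{|\lambda|}$-module of shape $\lambda$, and fix an
idempotent $e_\lambda$ with $FS_{|\lambda|}e_\lambda\cong S^\lambda$. We use the
following classical facts; see \cite[Lecture 4]{FH91} and \cite{OV96}.

\begin{enumerate}
\item[(S1)] The algebra $FS_k$ is split semisimple, with simple modules $S^\nu$
($|\nu|=k$), and these are self-dual. In particular
$X\otimes_{FS_k}Y\cong\bigoplus_{|\nu|=k}Xe_\nu\otimes_F e_\nu Y$ for a right module
$X$ and a left module $Y$.
\item[(S2)] (Pieri's rule.) If $|\nu|=k\le m$, then
$\Ind_{S_k\times S_{m-k}}^{S_m}(S^\nu\boxtimes F)\cong\bigoplus S^\mu$, summed over
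the $\mu$ of size $m$ with $\nu\preceq\mu$.
\item[(S3)] Let $J_j=\sum_{i<j}(i\;j)$ be the Jucys--Murphy elements. The module
$S^\mu$ has a basis indexed by the standard tableaux of shape $\mu$, in which $J_j$
acts diagonally by the content of the box containing $j$. The tableaux in which
$1,\ldots,n$ fill $\nu$ span the $S^\nu$-isotypic component of $S^\mu|_{S_n}$.
\end{enumerate}

\section{The category $\uRep(S_t)$ and the objects $\Delta_n$}\label{deltasec}

In this section we replace the usual generators of $\uRep(S_t)$ by smaller ones,
whose Hom spaces are governed by Pieri's rule.

\subsection{Definition and interpolation}
The partition category has objects $[n]$ for $n\ge0$. The set partitions of
$\{1,\ldots,n,1',\ldots,m'\}$ form a basis of $\Hom([n],[m])$. Two partitions are
composed by gluing them along the middle row and replacing each component contained
in that row by a factor $t$. The category $\uRep(S_t)$ is obtained by adjoining
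finite direct sums and images of idempotents. We write $(X,e)$ for the image of an
idempotent $e\in\End(X)$.

We recall how to compute in this category (cf.\ \cite[\S 3]{HR05},
\cite[\S 2.1]{CO11}). Suppose $t=N$ is a positive integer, and attach to $[n]$ the
vector space whose basis is the set of $n$-tuples with entries in $\{1,\ldots,N\}$.
An $n$-tuple $a$ and an $m$-tuple $b$ have a \emph{pattern}: label $i$ by $a_i$ and
$j'$ by $b_j$, and partition the vertices according to their labels. Write
$\rho\ge\pi$ if $\rho$ is coarser than or equal to $\pi$. Let $\pi$ act by sending
$a$ to the sum of all $b$ for which the pattern of $(a,b)$ is $\ge\pi$. This respects
composition, since each component in the middle row can be labelled in $N$ ways.

For any $t$, define a second basis $\{x_\pi\}$ by $\pi=\sum_{\rho\ge\pi}x_\rho$.
When $t=N$, the element $x_\pi$ sends $a$ to the sum of all $b$ for which the
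pattern of $(a,b)$ equals $\pi$. For $N\ge n+m$ these matrices are nonzero and have
disjoint supports, so the action is faithful on $\Hom([n],[m])$. The structure
constants of the category lie in $\Z[t]$. Therefore:
\begin{quote}
\emph{An identity between $\Z[t]$-linear combinations of composites of the $x_\pi$
holds for every $t\in F$ if it holds on tuples for all large integers $t=N$.}
\end{quote}
We will accordingly describe morphisms, and check identities, by their effect on
tuples.

\subsection{Tuples with distinct entries}
Call a tuple \emph{injective} if its entries are distinct. The idempotent
$x_{\id}\in\End([n])$ is the projection onto injective tuples. Put
$\Delta_n=([n],x_{\id})$.

The identity of $[n]$ is a sum of orthogonal idempotents, one for each way in which
the entries of a tuple can coincide. Deleting and restoring repeated entries
identifies the image of each of them with some $\Delta_k$. Thus
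\begin{equation}\label{split}
[n]\cong\Delta_n\oplus(\text{copies of }\Delta_k\text{ with }k<n).
\end{equation}
Call $\pi$ a \emph{matching} if no part of it has two vertices in the same row. The
product $x_{\id}x_\pi x_{\id}$ equals $x_\pi$ if $\pi$ is a matching and is zero
otherwise. So the $x_\pi$ with $\pi$ a matching form a basis of
$\Hom(\Delta_n,\Delta_m)$.

An injection $\iota:\{1,\ldots,k\}\to\{1,\ldots,m\}$ gives two of these basis
elements:
$$u_\iota:\Delta_k\to\Delta_m,\quad a\mapsto\sum_{b\circ\iota=a}b,
\qquad\qquad r_\iota:\Delta_m\to\Delta_k,\quad b\mapsto b\circ\iota.$$
Here $a$ and $b$ are injective tuples. We have $u_\iota u_\jmath=u_{\iota\jmath}$
and $r_\jmath r_\iota=r_{\iota\jmath}$. For $\sigma\in S_m$ we write $\sigma$ for
$u_\sigma=r_{\sigma^{-1}}$; this embeds $FS_m$ in $\End(\Delta_m)$. Let $U_{m,k}$ and
$R_{k,m}$ be the spans of the $u_\iota$ and of the $r_\iota$. They are bimodules over
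the symmetric groups, and are zero for $k>m$.

\begin{definition}
Let $I_n$ be the ideal of morphisms which factor through a direct sum of objects
$\Delta_k$ with $k<n$. In particular $I_0=0$.
\end{definition}

\begin{lemma}\label{tri}
Composition is an isomorphism
$$\bigoplus_{k\ge0}U_{m,k}\otimes_{FS_k}R_{k,l}\longrightarrow\Hom(\Delta_l,\Delta_m).$$
The morphisms lying in $I_n$ correspond to the sum of the terms with $k<n$.
\end{lemma}

\begin{proof}
The left side has a basis of elements $u_\iota\otimes r_\jmath$, one for each
matching $\pi$: the two-element parts of $\pi$ are the sets
$\{\jmath(i),\iota(i)'\}$. The composite $u_\iota r_\jmath$ sends $a$ to the sum of
the injective $b$ with $b\circ\iota=a\circ\jmath$. It is therefore the sum of the
$x_\rho$ over all matchings $\rho\ge\pi$. This is unitriangular, which proves the
first claim.

The terms with $k<n$ clearly lie in $I_n$. Conversely, we show by induction on $k$
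that a morphism through $\Delta_k$ lies in the sum of the terms $0,\ldots,k$. By the
first claim it is a combination of products
$(u_\iota r_\jmath)(u_{\iota'}r_{\jmath'})$, where $\jmath$ and $\iota'$ are
injections into $\{1,\ldots,k\}$. If both are bijections, the product lies in the
$k$th term. If not, it factors through some $\Delta_j$ with $j<k$.
\end{proof}

In particular, modulo $I_n$,
\begin{equation}\label{top}
\Hom(\Delta_n,\Delta_m)/I_n=U_{m,n},\qquad \Hom(\Delta_m,\Delta_n)/I_n=R_{n,m}.
\end{equation}

\subsection{The objects $M(\lambda)$}
For a Young diagram $\lambda$ put $M(\lambda)=(\Delta_{|\lambda|},e_\lambda)$. By
(S1), $\Delta_n$ is a direct sum of copies of the $M(\lambda)$ with $|\lambda|=n$.

\begin{proposition}\label{homM}
(1) Let $n=|\nu|$ and $m=|\mu|$. The space
$\Hom(M(\nu),M(\mu))/I_n=e_\mu U_{m,n}e_\nu$ is one dimensional if $\nu\preceq\mu$,
and is zero otherwise.

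(2) $\dim\Hom(M(\lambda),M(\mu))=\#\{\theta\mid\theta\preceq\lambda\text{ and }\theta\preceq\mu\}$.
\end{proposition}

\begin{proof}
For $n\le m$ we have $U_{m,n}\cong F[S_m/S_{m-n}]$, so $U_{m,n}e_\nu$ is the induced
module in (S2). With \eqref{top} this gives (1). The linear bijection
$u_\iota\mapsto r_\iota$ takes $\sigma u_\iota\sigma'$ to
$\sigma'^{-1}r_\iota\sigma^{-1}$. As the simple modules are self-dual, it follows that
$\dim e_\nu R_{n,m}e_\mu=\dim e_\mu U_{m,n}e_\nu$. By Lemma \ref{tri} and (S1),
$$\Hom(M(\lambda),M(\mu))\cong\bigoplus_\theta
e_\mu U_{|\mu|,|\theta|}e_\theta\otimes_F e_\theta R_{|\theta|,|\lambda|}e_\lambda,$$
and (2) follows.
\end{proof}

\section{Indecomposable objects in $\uRep(S_t)$}\label{indsec}

We now define the objects $L(\nu)$ and determine which of them occur in $M(\mu)$.

\subsection{Classification}\label{class}
Let $n=|\nu|$. By Proposition \ref{homM}(1), $\End(M(\nu))/I_n=F$. Hence in a
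decomposition of $M(\nu)$ into indecomposable objects, exactly one summand has its
identity outside $I_n$. We call this summand $L(\nu)$. It is isomorphic to $M(\nu)$
modulo $I_n$. Since $\End(L(\nu))$ is local, an endomorphism of $L(\nu)$ is invertible
if and only if it lies outside $I_n$.

\begin{proposition}\label{indec}
The multiplicity of $L(\nu)$ in $M(\mu)$ is at most one, and is zero unless
$\nu\preceq\mu$. Every indecomposable object of $\uRep(S_t)$ is isomorphic to exactly
one $L(\nu)$.
\end{proposition}

\begin{proof}
The multiplicity is at most $\dim\Hom(L(\nu),M(\mu))/I_{|\nu|}$, so the first claim
follows from Proposition \ref{homM}(1). In particular $L(\nu)\cong L(\mu)$ forces
$\nu\preceq\mu\preceq\nu$, that is, $\nu=\mu$.

Let $X$ be indecomposable. By \eqref{split} and Krull--Schmidt it is a summand of
some $M(\lambda)$; take $|\lambda|$ minimal. If $\id_X$ lay in $I_{|\lambda|}$, then
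$X$ would be a summand of some $\Delta_k$ with $k<|\lambda|$, contradicting
minimality. So $X\cong L(\lambda)$.
\end{proof}

\begin{remark}
This is the labelling of Comes and Ostrik. Their $L(\nu)$ is the unique
indecomposable summand of $([n],e_\nu)$ which is not a summand of any $[k]$ with $k<n$
\cite[\S 2.2.3]{CO14}. Ours has both properties, because $M(\nu)$ is a summand of
$([n],e_\nu)$ and $\id_{[k]}\in I_n$ for $k<n$.
\end{remark}

\subsection{Forgetting an entry}
Fix $n\ge0$, and write $\equiv$ for congruence modulo $I_n$. For $m>n$ let
$\partial_m:\Delta_m\to\Delta_{m-1}$ forget the last entry of a tuple. Define a
linear map $p_m:U_{m,n}\to U_{m-1,n}$ as follows. If $m$ is in the image of $\iota$,
then $p_m(u_\iota)=0$. Otherwise $p_m(u_\iota)=u_\iota$, where $\iota$ is now viewed as
an injection into $\{1,\ldots,m-1\}$. The map $p_m$ commutes with the left action of
$S_{m-1}$ and the right action of $S_n$.

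The next lemma is the main computation of the paper.

\begin{lemma}\label{key}
For $m>n$ and $w\in U_{m,n}$ we have
$\partial_m w\equiv p_m\big((t-n-J_m)w\big)$.
\end{lemma}

\begin{proof}
Take $w=u_\iota$. The injection $(j\;m)\iota$ misses $m$ exactly when $\iota$ misses
$j$. So
\begin{equation}\label{pJ}
p_m(J_mu_\iota)=\sum_{j<m,\ j\notin\operatorname{im}\iota}p_m(u_{(j\;m)\iota}).
\end{equation}

Suppose $\iota$ misses $m$. Then \eqref{pJ} has $m-1-n$ terms, each equal to
$p_m(u_\iota)$, so the right side of the lemma is $(t-m+1)p_m(u_\iota)$. So is the left
side, because an injective $(m-1)$-tuple has $t-m+1$ injective extensions.

Suppose $\iota(i)=m$, so that $p_m(u_\iota)=0$. Let $f:\Delta_n\to\Delta_{m-1}$ send
$a$ to the sum of the injective $(m-1)$-tuples $c$ with $c_{\iota(k)}=a_k$ for all
$k\ne i$. Then $f$ factors through the map $\Delta_n\to\Delta_{n-1}$ which forgets
$a_i$, so $f\equiv0$. The tuples $c$ which do not contain $a_i$ add up to
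$\partial_mu_\iota(a)$. Every other $c$ has $c_j=a_i$ for a unique $j<m$, and this $j$
is not in the image of $\iota$. The tuples with a given $j$ add up to
$p_m(u_{(j\;m)\iota})(a)$. By \eqref{pJ}, we get
$\partial_mu_\iota+p_m(J_mu_\iota)=f\equiv0$, as required.
\end{proof}

\subsection{Decomposition of $M(\mu)$}

\begin{definition}
Let $A(\mu)$ be the set of all $\nu\preceq\mu$ such that no box of $\mu/\nu$ has
content $t-|\nu|$. Note that $\mu\in A(\mu)$.
\end{definition}

\begin{theorem}\label{decomp}
For every Young diagram $\mu$ we have $M(\mu)\cong\bigoplus_{\nu\in A(\mu)}L(\nu)$.
\end{theorem}

\begin{proof}
Let $\nu\preceq\mu$, put $n=|\nu|$ and $m=|\mu|$, and set
$$\gamma=\prod_{\Box\in\mu/\nu}\big(t-n-\ct(\Box)\big).$$
By Proposition \ref{indec} it is enough to show that $L(\nu)$ is a summand of $M(\mu)$
if and only if $\gamma\ne0$. By \S\ref{class}, it is a summand if and only if some
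composite $M(\nu)\to M(\mu)\to M(\nu)$ lies outside $I_n$. Let $u$ span the line
$e_\mu U_{m,n}e_\nu$. By Proposition \ref{homM}(1), we must decide whether
$hu\not\equiv0$ for some $h:M(\mu)\to M(\nu)$.

Put $\partial=\partial_{n+1}\cdots\partial_m$ and $p=p_{n+1}\cdots p_m$. Thus
$p:U_{m,n}\to U_{n,n}=FS_n$ keeps exactly the $u_\iota$ for which $\iota$ has image
$\{1,\ldots,n\}$. Since $p_j$ commutes with $J_i$ for $i<j$, repeated use of
Lemma \ref{key} gives
$$\partial w\equiv p\Big(\prod_{j=n+1}^m(t-n-J_j)\,w\Big)\qquad(w\in U_{m,n}).$$
Apply this to the module $W=FS_mu\cong S^\mu$. The map $p$ sends $W$ into
$FS_ne_\nu\cong S^\nu$ and commutes with $S_n$. It therefore kills every isotypic
component of $W|_{S_n}$ except that of $S^\nu$. By (S3), the product above preserves
each component and acts on this one by $\gamma$. Hence
\begin{equation}\label{gram}
\partial w\equiv\gamma\,p(w)\qquad(w\in W).
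\end{equation}

Suppose $\gamma=0$. Each $r_\iota\in R_{n,m}$ equals $\partial\sigma$ for some
$\sigma\in S_m$. So by \eqref{top} every $h$ is congruent to $\partial\phi$ for some
$\phi\in FS_m$, and $hu\equiv\partial(\phi u)\equiv0$ by \eqref{gram}.

Suppose $\gamma\ne0$. As $S_m$ permutes the $u_\iota$ transitively, there is
$\sigma\in S_m$ with $p(\sigma u)\ne0$. By \eqref{gram}, $\partial\sigma u$ is congruent
to a nonzero element of the simple module $FS_ne_\nu$. So
$\psi\partial\sigma u\equiv e_\nu$ for some $\psi\in FS_n$. Then
$h=e_\nu\psi\partial\sigma e_\mu$ satisfies $hu\equiv e_\nu\not\equiv0$.
\end{proof}

\begin{example}
For $t\notin\{0,1,2\}$ we get $M((2))\cong L((2))\oplus L((1))\oplus L(\varnothing)$.
The summand $L(\varnothing)$ is absent for $t=0,1$, and the summand $L((1))$ is absent
for $t=2$.
\end{example}

\section{Blocks}\label{blocksec}

For a Young diagram $\nu$ put $z_0(\nu)=t-|\nu|$ and $z_i(\nu)=\nu_i-i$ for $i\ge1$.
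Write $\nu\sim\nu'$ if the sequence $z(\nu)=(z_0(\nu),z_1(\nu),\ldots)$ is a
rearrangement of $z(\nu')$. This section proves the following result of Comes and
Ostrik.

\begin{theorem}\label{blocks}
The objects $L(\lambda)$ and $L(\mu)$ belong to the same block of $\uRep(S_t)$ exactly
when $\lambda\sim\mu$. The block attached to a one-element class is trivial.
\end{theorem}

\subsection{The equivalence classes}
We first list the classes, as in \cite[\S 5.3]{CO11}. Suppose $t\in\Z_{\ge0}$, and let
$\eta=(\eta_0,\eta_1,\ldots)$ be a Young diagram of size $t$, with rows numbered from
$0$. Put $y_j=\eta_j-j$, so that $y_0>y_1>\cdots$, and put
$$\lambda^{(i)}=(\eta_0+1,\ldots,\eta_{i-1}+1,\eta_{i+1},\eta_{i+2},\ldots)\qquad(i\ge0).$$
Then $|\lambda^{(i)}|=t-y_i$, and therefore
\begin{equation}\label{zlam}
z(\lambda^{(i)})=(y_i,y_0,\ldots,y_{i-1},y_{i+1},\ldots).
\end{equation}
Let $B_\eta=\{\lambda^{(0)}\subset\lambda^{(1)}\subset\cdots\}$.

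\begin{lemma}\label{classes}
If $z_0(\nu)\notin\Z$, or if $z_0(\nu)=z_i(\nu)$ for some $i\ge1$, then the class of
$\nu$ is $\{\nu\}$. Otherwise $t\in\Z_{\ge0}$, and the class of $\nu$ is $B_\eta$ for a
unique $\eta$. Every $B_\eta$ is a class.
\end{lemma}

\begin{proof}
The entries $z_1,z_2,\ldots$ of a Young diagram are strictly decreasing integers, and
they determine it. So a member of a given class is determined by its entry $z_0$. An
entry which is repeated, or is not an integer, must be $z_0$. This proves the first
claim and, by \eqref{zlam}, the last one.

In the remaining case, sort the entries of $z(\nu)$ as $y_0>y_1>\cdots$. Only finitely
many entries move. So the integers $\eta_j=y_j+j$ are weakly decreasing and eventually
zero, with sum $\sum_{j\ge0}(z_j(\nu)+j)=t$. Thus $\eta$ is a Young diagram of size $t$,
and $\nu\in B_\eta$.
\end{proof}

\begin{definition}
If $\nu=\lambda^{(i)}\in B_\eta$ with $i>0$, put
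$C(\nu)=\{\lambda^{(i-1)},\lambda^{(i)}\}$. For every other $\nu$ put $C(\nu)=\{\nu\}$.
\end{definition}

\begin{lemma}\label{pairs}
The set $\{\theta\mid\theta\preceq\mu\}$ is the disjoint union of the sets $C(\nu)$ for
$\nu\in A(\mu)$.
\end{lemma}

\begin{proof}
The intervals $Z_i=\{z\in\Z\mid z_{i+1}(\mu)<z\le z_i(\mu)\}$, for $i\ge1$, partition the
integers $\le z_1(\mu)$. We have $\nu\preceq\mu$ if and only if $z_i(\nu)\in Z_i$ for all
$i\ge1$. In that case the contents in row $i$ of $\mu/\nu$ are the elements of $Z_i$
greater than $z_i(\nu)$. So $\nu$ fails to lie in $A(\mu)$ exactly when
\begin{equation}\label{bad}
z_0(\nu)\in Z_i\quad\text{and}\quad z_0(\nu)>z_i(\nu)\quad\text{for some }i\ge1.
\end{equation}

We prove the lemma one class at a time. Let $B$ be a class containing some
$\nu\preceq\mu$. There are three cases.

(a) $B=\{\nu\}$. By Lemma \ref{classes}, $z_0(\nu)$ is not an integer or equals some
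$z_i(\nu)$ with $i\ge1$. So \eqref{bad} fails and $\nu\in A(\mu)$.

(b) $B=B_\eta$ and $z_0(\nu)>z_1(\mu)$. Then $z_0(\nu)$ is the largest entry, so
$\nu=\lambda^{(0)}$. This entry lies in no $Z_i$. Hence $\nu\in A(\mu)$, and $\nu$ is the
only member of $B$ which is $\preceq\mu$.

(c) $B=B_\eta$ and $z_0(\nu)\in Z_i$. Then every $y_j$ lies in one of the intervals; $Z_i$
contains two of them, and each other interval contains one. The two in $Z_i$ must be
$y_{i-1}$ and $y_i$. By \eqref{zlam}, the members of $B$ which are $\preceq\mu$ are
$\lambda^{(i-1)}$ and $\lambda^{(i)}$. The pair $(z_0,z_i)$ is $(y_{i-1},y_i)$ for the
first and $(y_i,y_{i-1})$ for the second. By \eqref{bad}, only $\lambda^{(i)}$ lies in
$A(\mu)$.

In each case $B\cap A(\mu)$ has a single element $\kappa$, and the members of $B$ which
are $\preceq\mu$ form the set $C(\kappa)$.
\end{proof}

\subsection{Proof of the block theorem}

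\begin{proposition}\label{cartan}
$\dim\Hom(L(\lambda),L(\mu))=|C(\lambda)\cap C(\mu)|$ for all $\lambda$ and $\mu$.
\end{proposition}

\begin{proof}
Compute $\dim\Hom(M(\lambda),M(\mu))$ once by Theorem \ref{decomp}, and once by
Proposition \ref{homM}(2) and Lemma \ref{pairs}. This gives
$$\sum_{\nu\in A(\lambda),\ \kappa\in A(\mu)}\dim\Hom(L(\nu),L(\kappa))
=\sum_{\nu\in A(\lambda),\ \kappa\in A(\mu)}|C(\nu)\cap C(\kappa)|.$$
The pair $(\lambda,\mu)$ occurs in these sums, and every other pair has
$|\nu|+|\kappa|<|\lambda|+|\mu|$. The claim follows by induction on $|\lambda|+|\mu|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
The set $C(\lambda)$ is contained in the class of $\lambda$. By Proposition \ref{cartan},
there are no nonzero morphisms between objects from different classes, and
$\End(L(\lambda))=F$ if $\lambda$ is alone in its class. For a class $B_\eta$, put
$L_i=L(\lambda^{(i)})$. The same proposition gives
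\begin{equation}\label{dims}
\dim\Hom(L_i,L_j)=
\begin{cases}
2&\text{if }i=j>0,\\
1&\text{if }i=j=0\text{ or }|i-j|=1,\\
0&\text{if }|i-j|>1.
\end{cases}
\end{equation}
So all the $L_i$ lie in one block.
\end{proof}

With Lemma \ref{classes} we also recover Deligne's semisimplicity theorem
\cite[Th\'eor\`eme 2.18]{Del07}.

\begin{corollary}
If $t\notin\Z_{\ge0}$, every block is trivial and $\uRep(S_t)$ is semisimple. If
$t\in\Z_{\ge0}$, the nontrivial blocks correspond bijectively to the Young diagrams of
size $t$, and none of them is semisimple.
\end{corollary}

\section{The quiver of a non-semisimple block}\label{quiversec}

In this section $t$ is a nonnegative integer, and $L_0,L_1,\ldots$ are the indecomposable
objects of the block attached to $B_\eta$. In view of \eqref{dims}, it remains to see
which composites vanish.

\begin{lemma}\label{nondeg}
Let $i>0$, and let $f:L_i\to X$ be a nonzero morphism. Then $gf\ne0$ for some
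$g:X\to L_i$.
\end{lemma}

\begin{proof}
Lengthen the first row of $\lambda^{(i)}$ to obtain a diagram $\mu$ of size $k>t$. The new
boxes have contents greater than $z_1(\lambda^{(i)})=y_0$, while
$t-|\lambda^{(i)}|=y_i<y_0$. By Theorem \ref{decomp}, $L_i$ is a summand of $M(\mu)$. So we
may write $L_i=(\Delta_k,e)$. Since $X$ is a summand of a direct sum of objects
$\Delta_m$, we may also assume that $X=\Delta_m$.

Let $\tau:\End(\Delta_k)\to F$ be the coefficient of $x_{\id}$ in the basis $\{x_\pi\}$.
Let $\pi$ and $\rho$ be matchings of $\{1,\ldots,k,1',\ldots,m'\}$, and let $\rho^*$ be
$\rho$ with its two rows exchanged. If $s$ is the number of unmatched primed vertices of
$\pi$, then
\begin{equation}\label{form}
\tau(x_{\rho^*}x_\pi)=\delta_{\pi,\rho}\,(t-k)(t-k-1)\cdots(t-k-s+1).
\end{equation}
Indeed, with a large integer $N$ in place of $t$, the left side is the diagonal matrix
entry at any injective $k$-tuple $a$. It counts the tuples $b$ for which the pattern of
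$(a,b)$ equals both $\pi$ and $\rho$. If $\pi=\rho$, choosing $b$ amounts to choosing $s$
distinct entries not occurring in $a$.

As $k>t$, every factor $t-k-j$ in \eqref{form} is nonzero. So the pairing $\tau(gf)$ between
$\Hom(\Delta_m,\Delta_k)$ and $\Hom(\Delta_k,\Delta_m)$ is nondegenerate. When $m=k$, the
matchings $\pi$ and $\pi^*$ have the same $s$, so \eqref{form} also shows that
$\tau(hh')=\tau(h'h)$ on $\End(\Delta_k)$.

View $f=fe$ as a morphism $\Delta_k\to\Delta_m$, and choose $g_0$ with $\tau(g_0f)\ne0$. Then
$\tau(eg_0f)=\tau(g_0fe)\ne0$, so $g=eg_0$ has the required property.
\end{proof}

\begin{theorem}\label{quiver}
Every nontrivial block of $\uRep(S_t)$ is equivalent to the additive envelope of the
$F$-linear category given by the quiver
$$0\ \underset{\beta_0}{\overset{\alpha_0}{\rightleftarrows}}\
1\ \underset{\beta_1}{\overset{\alpha_1}{\rightleftarrows}}\
2\ \underset{\beta_2}{\overset{\alpha_2}{\rightleftarrows}}\ \cdots$$
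with the relations $\beta_0\alpha_0=0$ and, for $i>0$,
$$\alpha_i\alpha_{i-1}=0,\qquad\beta_{i-1}\beta_i=0,\qquad
\beta_i\alpha_i=\alpha_{i-1}\beta_{i-1}.$$
The vertex $i$ corresponds to $L_i$. In particular, all nontrivial blocks, for all
$t\in\Z_{\ge0}$, are equivalent.
\end{theorem}

\begin{proof}
By \eqref{dims}, the spaces $\Hom(L_i,L_{i+1})$ and $\Hom(L_{i+1},L_i)$ are lines. Choose
generators $\alpha_i$ and $\beta_i$. By \eqref{dims} again,
$\alpha_i\alpha_{i-1}=0$ and $\beta_{i-1}\beta_i=0$. Neither $\beta_i\alpha_i$ nor
$\alpha_i\beta_i$ is invertible, because $L_i$ and $L_{i+1}$ are non-isomorphic
indecomposable objects. As $\End(L_0)=F$, this gives $\beta_0\alpha_0=0$.

Let $i>0$. Lemma \ref{nondeg}, applied to $\alpha_i$ and to $\beta_{i-1}$, shows that
$\beta_i\alpha_i$ and $\alpha_{i-1}\beta_{i-1}$ are nonzero. Both lie in the maximal ideal of
the two dimensional local algebra $\End(L_i)$, so they are proportional. After rescaling
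$\beta_1,\beta_2,\ldots$ in turn, they are equal. All the relations now hold, and the
morphisms
\begin{equation}\label{basis}
\id_{L_i},\quad\alpha_i,\quad\beta_i,\quad\alpha_i\beta_i\qquad(i\ge0)
\end{equation}
form bases of the Hom spaces in \eqref{dims}.

Finally, the relations imply that every path of length three is zero. For the alternating
paths this follows from
$\alpha_i\beta_i\alpha_i=\beta_{i+1}\alpha_{i+1}\alpha_i$ and
$\beta_i\alpha_i\beta_i=\beta_i\beta_{i+1}\alpha_{i+1}$. Every path of length two is zero or
equal to some $\alpha_i\beta_i$. So the paths in \eqref{basis} span the category given by the
quiver with relations. The functor $i\mapsto L_i$ takes them to bases, and is therefore fully
faithful.
\end{proof}

\end{document}
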